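\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}

\def\cU{{\cal U}}
\def\cP{{\cal P}}
\def\Cl{{\rm Cl}}
\def\Sp{{\rm Sp}}
\def\SL{{\rm SL}}
\def\Tr{{\rm Tr}}

\begin{document}

\begin{center}
{\Large The smallest Pauli-invariant Clifford $2$-designs on qubits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A reversible operation on $n$ qubits is a unitary matrix in $M_d=M_d({\mathbb C})$, where $d=2^n$. Many protocols ask for a random unitary but depend only on its second moments. A finite family of unitaries with the same second moments as the Haar measure is called a unitary $2$-design \cite{DCEL,GAE}. The usual way to build one is to choose some Clifford unitaries and multiply each of them by all the Pauli operators. We call such a family a Pauli-invariant Clifford $2$-design. In this paper all members of a design have equal weight, and repetitions are allowed.

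Our purpose is to find the least size of a Pauli-invariant Clifford $2$-design. Gross, Audenaert and Eisert \cite{GAE} showed that the size is at least $d^4-d^2$, which they named the Clifford bound. The corresponding bound is attained in the prime dimensions $2,3,5,7,11$ \cite{Chau}, but a theorem of M\"uller and Nagy \cite{MN} implies that it is not attained for $d=2^n$ with $n\ge2$. In these dimensions the smallest $2$-design that we have found in the literature, Clifford or not, has $d^5-d^3$ elements. It comes from the group $\SL_2(GF(d))$ and is also known as the Kerdock design \cite{Chau,GAE,CLLW,CRCP}. The gap between the orders $d^4$ and $d^5$ was left open in \cite{GAE,ABW}. We prove that, for every $n\ge1$, the minimum is exactly
\[
\frac{d^5-d^3}{2}.
\]
Thus the Kerdock design can be halved, and no Pauli-invariant Clifford design does better. For arbitrary Clifford $2$-designs we obtain only the lower bound $d^4-d^2$. We do not decide whether the order $d^4$ can be reached by giving up Pauli invariance, by leaving the Clifford group, or by using arbitrary real weights. Odd dimensions are not treated.

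One reason to study this problem comes from cryptography. Suppose that a state $\rho$ is encrypted as $U_k\rho U_k^*$, where the key $k$ is uniformly distributed. Ambainis, Bouda and Winter \cite{ABW} proved that the scheme is non-malleable exactly when the $U_k$ form a $2$-design. They obtained a key length between about $4n$ and $5n$ bits. Our result shows that the optimal key length of a Pauli-invariant Clifford scheme is $5n-1+\log_2(1-4^{-n})$ bits.

A second reason is the connection with quasi-orthogonal subalgebras, that is, unital $*$-subalgebras whose traceless parts are orthogonal. Ohno \cite{Ohno} constructed such subalgebras by partitioning a finite symplectic space. Isotropic subspaces give Abelian subalgebras and non-degenerate subspaces give full matrix algebras. His main step is to take a union of isotropic members and partition it in a second way. We use both ideas. A Clifford $2$-design is a multiple cover of a symplectic space by isotropic subspaces and two non-degenerate ones. Evaluating a quadratic form on this cover gives the lower bound, in the spirit of the counting arguments for sharply transitive sets in \cite{ONan,MN}. Partitioning a union of isotropic members in a second way shows that half of the Kerdock design is redundant.

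Section \ref{sect2} contains the lower bounds, including one for approximate designs. In Section \ref{sect3} we construct designs of the minimum size and determine all the sizes that occur.

\section{Clifford $2$-designs in $M_{2^n}$}\label{sect2}

Throughout, $d=2^n$ with $n\ge1$, and unitaries which differ by a scalar are identified. A {\it family} is a finite non-empty multiset, and its members are always counted with multiplicity. For a family $\cU$ of unitaries in $M_d$ and for $A\in M_d\otimes M_d$, put
\[
\Phi_\cU(A)=\frac1{|\cU|}\sum_{U\in\cU}(U\otimes U)A(U\otimes U)^*,
\qquad
\Phi(A)=\int (U\otimes U)A(U\otimes U)^*\,dU,
\]
where $dU$ is the Haar probability measure.

\begin{definition}{\rm
The family $\cU$ is a {\it $2$-design} if $\Phi_\cU=\Phi$.}
\end{definition}

We write this condition in the Pauli basis. Let
\[
X=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
Z=\begin{bmatrix}1&0\\0&-1\end{bmatrix},
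\]
and let $V=Z_2^{2n}$, where $Z_2$ is the field with two elements. For $u=(k_1,l_1,\ldots,k_n,l_n)$ and $u'=(k_1',l_1',\ldots,k_n',l_n')$ in $V$, set
\[
\pi(u)=\bigotimes_{j=1}^n i^{k_jl_j}X^{k_j}Z^{l_j},
\qquad
u\circ u'=\sum_{j=1}^n(k_jl_j'+k_j'l_j)\in Z_2 .
\]
The group of linear maps of $V$ which preserve the symplectic product $\circ$ is denoted by $\Sp(V)$. We need the following standard facts (see \cite{CRSS,GAE}).

\begin{enumerate}
\item[i.] The $\pi(u)$ are self-adjoint unitaries and form an orthogonal basis of $M_d$. Up to scalars they form the {\it Pauli group} $\cP_n\simeq V$, of order $d^2$.
\item[ii.] $\pi(u)\pi(u')=(-1)^{u\circ u'}\pi(u')\pi(u)$.
\item[iii.] The {\it Clifford group} $\Cl_n$ consists of the unitaries $U$ for which there is $g_U\in\Sp(V)$ with $U\pi(u)U^*=\pm\pi(g_Uu)$ for all $u$. The map $U\mapsto g_U$ is a homomorphism onto $\Sp(V)$ with kernel $\cP_n$.
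\item[iv.] $\Phi$ is the orthogonal projection onto the span of the identity and the flip $F=d^{-1}\sum_u\pi(u)\otimes\pi(u)$.
\end{enumerate}

From i and iv we get
\begin{equation}\label{eq:haar}
\Phi(\pi(u)\otimes\pi(u'))=
\begin{cases}
0 & (u\ne u'),\\[1mm]
\displaystyle\frac1{d^2-1}\sum_{w\ne0}\pi(w)\otimes\pi(w) & (u=u'\ne0).
\end{cases}
\end{equation}

A family $\cU$ in $\Cl_n$ is {\it Pauli-invariant} if $\cU P=\cU$, as multisets, for all $P\in\cP_n$. For a family $\Gamma$ in $\Sp(V)$, let $\cU(\Gamma)$ be the family obtained by replacing each member of $\Gamma$ by its $d^2$ preimages in $\Cl_n$. The Pauli-invariant families are exactly those of the form $\cU(\Gamma)$.

\begin{definition}{\rm
A family $\Gamma$ in $\Sp(V)$ is {\it balanced of index $m$} if, for all non-zero $u,w\in V$, exactly $m$ members $g$ of $\Gamma$ satisfy $gu=w$.}
\end{definition}

Such a family has $m(d^2-1)$ members. The next criterion is known \cite{Chau,GAE}, and we include the proof for completeness.

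\begin{proposition}\label{prop:crit}
If $\cU$ is a $2$-design in $\Cl_n$, then the family $(g_U)_{U\in\cU}$ is balanced. A Pauli-invariant family $\cU(\Gamma)$ is a $2$-design if and only if $\Gamma$ is balanced.
\end{proposition}
\begin{proof}
The signs in iii cancel in $\pi(u)\otimes\pi(u)$, so
\[
\Phi_\cU(\pi(u)\otimes\pi(u))=\frac1{|\cU|}\sum_{U\in\cU}\pi(g_Uu)\otimes\pi(g_Uu).
\]
By (\ref{eq:haar}), $\Phi_\cU$ and $\Phi$ agree on all these operators if and only if $(g_U)_{U\in\cU}$ is balanced. Now let $u\ne u'$. By ii, conjugation by $\pi(a)\otimes\pi(a)$ multiplies $\pi(u)\otimes\pi(u')$ by $(-1)^{a\circ(u+u')}$. These signs sum to zero over $a\in V$. Hence $\Phi_\cU(\pi(u)\otimes\pi(u'))=0$ for every Pauli-invariant $\cU$, in agreement with (\ref{eq:haar}).
\end{proof}

We next view a balanced family as a cover by subspaces. Give $V\oplus V$ the symplectic product
\[
(u,w)\circ(u',w')=u\circ u'+w\circ w',
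\]
which describes the commutation of the operators $\pi(u)\otimes\pi(w)$. For $g\in\Sp(V)$, put
\[
C_g=\{(u,gu)\,|\,u\in V\},\qquad D_0=V\oplus0,\qquad D_\infty=0\oplus V .
\]
Since the characteristic is $2$, the product vanishes on $C_g$. So the operators indexed by $C_g$ span a maximal Abelian subalgebra of $M_d\otimes M_d$. The subspaces $D_0$ and $D_\infty$ are non-degenerate, and they give $M_d\otimes I$ and $I\otimes M_d$.

\begin{lemma}\label{lem:cover}
A family $\Gamma$ is balanced of index $m$ if and only if the subspaces $C_g$ $(g\in\Gamma)$, together with $m$ copies of $D_0$ and $m$ copies of $D_\infty$, cover every non-zero vector of $V\oplus V$ exactly $m$ times.
\end{lemma}
\begin{proof}
Each $g$ is invertible, so $C_g$ meets $D_0$ and $D_\infty$ only in $0$. Hence the non-zero vectors of $D_0$ and $D_\infty$ are covered exactly $m$ times in any case. A vector $(u,w)$ with $u,w\ne0$ lies in neither $D_0$ nor $D_\infty$, and it lies in $C_g$ if and only if $gu=w$.
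\end{proof}

For $m=1$ such a cover is a quasi-orthogonal decomposition of $M_d\otimes M_d$ into maximal Abelian subalgebras and two copies of $M_d$. Decompositions of this mixed type are studied in \cite{Weiner}. The two kinds of subspaces are distinguished by a quadratic form, and this restricts $m$.

\begin{lemma}\label{lem:div}
The index of a balanced family in $\Sp(V)$ is a multiple of $d/2$.
\end{lemma}
\begin{proof}
Define $Q(u)=\sum_jk_jl_j\in Z_2$. Then
\begin{equation}\label{eq:Q}
Q(u+u')=Q(u)+Q(u')+u\circ u',\qquad \sum_{u\in V}(-1)^{Q(u)}=2^n=d .
\end{equation}
For a subspace $E$ of $V\oplus V$, put
\[
s(E)=\sum_{(u,w)\in E}(-1)^{Q(u)+Q(w)} .
\]
By (\ref{eq:Q}), we have $s(D_0)=s(D_\infty)=d$ and $s(V\oplus V)=d^2$. If $g\in\Sp(V)$, the first identity in (\ref{eq:Q}) shows that $u\mapsto Q(u)+Q(gu)$ is additive. Therefore $s(C_g)=d^2$ if $g$ preserves $Q$, and $s(C_g)=0$ otherwise.

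Let $\Gamma$ be balanced of index $m$, and let $r$ be the number of its members which preserve $Q$. We sum $(-1)^{Q(u)+Q(w)}$ over the non-zero vectors of all the subspaces in Lemma \ref{lem:cover}. Since $|\Gamma|=m(d^2-1)$, this gives
\[
\bigl(rd^2-m(d^2-1)\bigr)+2m(d-1)=m(d^2-1).
\]
Hence
\[
rd=2m(d-1).
\]
As $d$ and $d-1$ are coprime, $d$ divides $2m$.
\end{proof}

We can now prove the lower bound.

\begin{theorem}\label{thm:lower}
Let $\cU$ be a $2$-design in $\Cl_n$ which is invariant under right multiplication by a subgroup of $\cP_n$ of order $h$. Then $|\cU|$ is a multiple of $h(d^3-d)/2$. In particular, the size of a Pauli-invariant Clifford $2$-design is a multiple of $(d^5-d^3)/2$.
\end{theorem}
\begin{proof}
The subgroup acts freely on each fibre of $U\mapsto g_U$ and preserves the multiplicities in $\cU$. So $(g_U)_{U\in\cU}$ consists of $h$ copies of some family $\Gamma$. By Proposition \ref{prop:crit}, $\Gamma$ is balanced. By Lemma \ref{lem:div}, its index $m$ is a multiple of $d/2$. Finally $|\cU|=hm(d^2-1)$.
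\end{proof}

It is conjectured in \cite{GAE} that every unitary $2$-design has at least $d^4-d^2$ elements. The case $h=1$ proves this inside the Clifford group, with no invariance assumption.

\begin{corollary}
Every $2$-design in $\Cl_n$ has at least $d^4-d^2$ members.
\end{corollary}
\begin{proof}
Every unitary $2$-design in dimension $d$ has at least $d^4-2d^2+2$ members \cite{GAE,RS}. The number $d^4-d^2$ is a multiple of $(d^3-d)/2$. The preceding multiple is less than $d^4-2d^2+2$, because $(d^3-d)/2\ge d^2-1$. So the claim follows from Theorem \ref{thm:lower}.
\end{proof}

The lower bound also survives a small error. Following \cite{BHH}, we say that $\cU$ has {\it relative error at most} $\varepsilon>0$ if the maps $(1+\varepsilon)\Phi-\Phi_\cU$ and $\Phi_\cU-(1-\varepsilon)\Phi$ are completely positive.

\begin{theorem}\label{thm:approx}
If a Pauli-invariant family $\cU$ in $\Cl_n$ has relative error at most $\varepsilon$, then
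\[
|\cU|\ge\min\left\{\frac{d^5-d^3}{2},\ \frac{d^4-d^3}{4\varepsilon}\right\}.
\]
In particular, $|\cU|\ge(d^5-d^3)/2$ whenever $\varepsilon\le1/(2d+2)$.
\end{theorem}
\begin{proof}
Write $\cU=\cU(\Gamma)$ and suppose that $|\cU|<(d^4-d^3)/(4\varepsilon)$. By Theorem \ref{thm:lower}, it suffices to show that $\cU$ is an exact $2$-design.

The functions $Q_a(u)=Q(u)+a\circ u$, where $a\in V$, are all the functions $V\to Z_2$ which satisfy the first identity in (\ref{eq:Q}). Put
\[
E_a=d^{-2}\sum_{u\in V}(-1)^{Q_a(u)}\pi(u)\otimes\pi(u).
\]
Then $E_0$ is the projection onto $d^{-1/2}\sum_je_j\otimes e_j$, and $E_a=(\pi(a)\otimes I)E_0(\pi(a)\otimes I)$. Thus the $E_a$ are the rank one projections onto the vectors of the Bell basis. They commute with $F$, so each of them lies under the symmetric projection $P_+$ or under the antisymmetric projection $P_-$. The number lying under $P_\pm$ is $d_\pm=d(d\pm1)/2$.

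Fix $a$, with $E_a\le P_\pm$. By iv, $\Phi(E_a)=P_\pm/d_\pm$. Conjugation by $U\otimes U$, for $U\in\Cl_n$, sends $E_a$ to the projection $E_b\le P_\pm$ determined by $Q_b(u)=Q_a(g_U^{-1}u)$. Hence
\[
\Phi_\cU(E_a)=\frac1{|\Gamma|}\sum_{E_b\le P_\pm}c_bE_b,
\]
where the $c_b$ are non-negative integers with sum $|\Gamma|$. Applying the two positive maps to $E_a$, we obtain
\[
\left|c_b-\frac{|\Gamma|}{d_\pm}\right|\le\frac{\varepsilon|\Gamma|}{d_\pm}
\le\frac{\varepsilon|\cU|}{d^2d_-}<\frac12 .
\]
The integers $c_b$ are therefore all equal, and so $\Phi_\cU(E_a)=\Phi(E_a)$. The $E_a$ span the same space as the operators $\pi(u)\otimes\pi(u)$. As in the proof of Proposition \ref{prop:crit}, it follows that $\Gamma$ is balanced and that $\cU$ is a $2$-design.
\end{proof}

\section{Clifford $2$-designs from $GF(2^n)$}\label{sect3}

In this section we construct a balanced family of index $d/2$.

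Let $K=GF(d)$ and $L=GF(d^2)$. For $x,y\in L$, write $\bar x=x^d$ and
\[
N(x)=x\bar x,\qquad [x,y]=x\bar y+\bar xy .
\]
Both $N$ and $[\,,]$ take values in $K$, and $[\,,]$ is $K$-bilinear and alternating. Let ${\rm tr}:K\to Z_2$ be the trace. Then ${\rm tr}[x,y]$ is the absolute trace of $x\bar y$, so it is a non-degenerate alternating form on the $Z_2$-space $L$. All such forms in dimension $2n$ are isomorphic. We may therefore identify $V$ with $L$ in such a way that $x\circ y={\rm tr}[x,y]$.

Let $G\simeq\SL_2(K)$ be the group of $K$-linear maps of $L$ with determinant $1$. These are the $K$-linear maps which preserve $[\,,]$, so $G\subset\Sp(V)$. The Kerdock design is $\cU(G)$. The group $G$ contains the map $\sigma(x)=\bar x$, and it contains the multiplications by the elements of
\[
T=\{t\in L\,|\,N(t)=1\},\qquad |T|=d+1 .
\]
Choose $\theta\in L$ with $\theta+\bar\theta=1$. Then $\{1,\theta\}$ is a $K$-basis of $L$. For $\alpha\in K^*$ and $\gamma\in K$, define $b_{\alpha,\gamma}\in G$ by
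\[
b_{\alpha,\gamma}(1)=\alpha,\qquad b_{\alpha,\gamma}(\theta)=\alpha^{-1}(\theta+\gamma).
\]
Since $\bar\theta=\theta+1$, we have
\begin{equation}\label{eq:sigma}
\sigma b_{\alpha,\gamma}=b_{\alpha,\gamma+1}.
\end{equation}

\begin{lemma}\label{lem:G}
Every element of $G$ is uniquely of the form $tb_{\alpha,\gamma}$ with $t\in T$, $\alpha\in K^*$ and $\gamma\in K$. The group $G$ is balanced of index $d$.
\end{lemma}
\begin{proof}
The orders $d+1$ and $d-1$ are coprime, so $L^*=T\times K^*$. Given $g\in G$, write $g(1)=t\alpha$ accordingly. Then $t^{-1}g$ sends $1$ to $\alpha$ and has determinant $1$, so it equals $b_{\alpha,\gamma}$ for a unique $\gamma$. Since $tb_{\alpha,0}(1)=t\alpha$, the group $G$ is transitive on $L^*$. A transitive group is balanced, with index equal to the order of a stabilizer. Here this order is $|G|/(d^2-1)=d$.
\end{proof}

The next lemma partitions one subset of $V\oplus V$ in two ways, as in \cite[Section 2]{Ohno}. There the characteristic is odd, and the second partition consists of non-degenerate subspaces. Here $\sigma$ is symplectic, and both partitions consist of isotropic subspaces.

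\begin{lemma}\label{lem:switch}
For $g\in G$, let
\[
H_g=\{(x,y)\in L\oplus L\,|\,N(y)=N(gx)\}.
\]
Each of the two families $(C_{tg})_{t\in T}$ and $(C_{t\sigma g})_{t\in T}$ has union $H_g$ and covers every non-zero vector of $H_g$ exactly once.
\end{lemma}
\begin{proof}
We have $N(tz)=N(t\bar z)=N(z)$ for $t\in T$ and $z\in L$. So all these subspaces lie in $H_g$. If $(x,y)$ is a non-zero vector of $H_g$, then both $y$ and $z=gx$ are non-zero. The vector lies in $C_{tg}$ exactly when $t=y/z$, and it lies in $C_{t\sigma g}$ exactly when $t=y/\bar z$. Both quotients belong to $T$.
\end{proof}

So the cover given by $G$ can be split into pairs of blocks, with the two blocks of each pair covering the same vectors. We keep one block from each pair. Fix a $Z_2$-hyperplane $K_0$ of $K$ with $1\notin K_0$, and put
\begin{align*}
\Gamma_0&=\{tb_{\alpha,\gamma}\,|\,t\in T,\ \alpha\in K^*,\ \gamma\in K_0\},\\
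\Gamma_1&=\{tb_{\alpha,\gamma+1}\,|\,t\in T,\ \alpha\in K^*,\ \gamma\in K_0\}.
\end{align*}

\begin{lemma}\label{lem:half}
The sets $\Gamma_0$ and $\Gamma_1$ partition $G$, and each of them is balanced of index $d/2$.
\end{lemma}
\begin{proof}
The field $K$ is the disjoint union of $K_0$ and $K_0+1$, so the first assertion follows from Lemma \ref{lem:G}. Let $x,y\in L^*$. For $i=0,1$, let $m_i$ be the number of $g\in\Gamma_i$ with $(x,y)\in C_g$. By (\ref{eq:sigma}) and Lemma \ref{lem:switch}, both $m_0$ and $m_1$ equal the number of pairs $(\alpha,\gamma)\in K^*\times K_0$ such that $(x,y)\in H_{b_{\alpha,\gamma}}$. By Lemma \ref{lem:G}, $m_0+m_1=d$. Hence $m_0=m_1=d/2$.
\end{proof}

Proposition \ref{prop:crit} now shows that $\cU(\Gamma_0)$ is a $2$-design with $d^2\cdot(d/2)(d^2-1)$ distinct members. Together with Theorem \ref{thm:lower}, this gives our main result.

\begin{theorem}\label{thm:main}
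For every $n\ge1$ and $d=2^n$, the least size of a Pauli-invariant Clifford $2$-design in $M_d$ is $(d^5-d^3)/2$. It is attained by $\cU(\Gamma_0)$.
\end{theorem}

\begin{example}{\rm
Take two qubits, so that $K=\{0,1,\omega,\omega^2\}$ with $\omega^2=\omega+1$. Let $\theta^2=\theta+\omega$ and $K_0=\{0,\omega\}$. In the basis $\{1,\theta\}$, the group $T$ is generated by the matrix
\[
A=\begin{bmatrix}0&\omega^2\\ \omega&\omega\end{bmatrix}
\]
of order $5$. The set $\Gamma_0$ consists of the $30$ products $A^jB$, where $0\le j\le4$ and $B$ is one of
\[
\begin{bmatrix}1&0\\0&1\end{bmatrix},\
\begin{bmatrix}1&\omega\\0&1\end{bmatrix},\
\begin{bmatrix}\omega&0\\0&\omega^2\end{bmatrix},\
\begin{bmatrix}\omega&1\\0&\omega^2\end{bmatrix},\
\begin{bmatrix}\omega^2&0\\0&\omega\end{bmatrix},\
\begin{bmatrix}\omega^2&\omega^2\\0&\omega\end{bmatrix}.
\]
Here $N(x_0+x_1\theta)=x_0^2+x_0x_1+\omega x_1^2$. For instance, the six images of $\theta$ have norms $\omega,\omega^2,\omega^2,1,1,\omega$. Each non-zero norm occurs twice, so $\theta$ is sent to each non-zero vector by exactly two members of $\Gamma_0$. The design $\cU(\Gamma_0)$ has $480$ members, while the Kerdock design has $960$ and the Clifford bound is $240$.}
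\end{example}

Inside the Kerdock design, the assumption of Pauli invariance is not needed.

\begin{proposition}
Every $2$-design whose members belong to $\cU(G)$ is Pauli-invariant. Hence it has at least $(d^5-d^3)/2$ members.
\end{proposition}
\begin{proof}
Let $\cU$ be such a design. Fix $g\in G$ and a preimage $U_0\in\Cl_n$ of $g$, and let $\mu(a)$ be the multiplicity of $U_0\pi(a)$ in $\cU$. Given a non-zero $z\in V=L$, choose $u\notin Kz$. Then $u$ and $u+z$ form a $K$-basis of $L$, so an element of $G$ is determined by its values on them. Therefore the coefficient of $\pi(gu)\otimes\pi(g(u+z))$ in $\Phi_\cU(\pi(u)\otimes\pi(u+z))$ is
\[
\pm\frac1{|\cU|}\sum_{a\in V}\mu(a)(-1)^{a\circ z}.
\]
By (\ref{eq:haar}), this vanishes for every $z\ne0$. So $\mu$ is constant, and $\cU$ is Pauli-invariant. The bound on the size follows from Theorem \ref{thm:lower}.
\end{proof}

Finally, the divisibility condition of Theorem \ref{thm:lower} is the only restriction on the size.

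\begin{theorem}
The group $\Cl_n$ is a disjoint union of Pauli-invariant $2$-designs of size $(d^5-d^3)/2$. A Pauli-invariant Clifford $2$-design of size $M\ge1$ exists if and only if $(d^5-d^3)/2$ divides $M$. If in addition $M\le|\Cl_n|$, the design can be chosen without repetitions.
\end{theorem}
\begin{proof}
Let $g_1,\ldots,g_k$ be representatives of the left cosets of $G$ in $\Sp(V)$. By Lemma \ref{lem:half}, the sets $g_j\Gamma_i$, where $1\le j\le k$ and $i=0,1$, partition $\Sp(V)$. Each of them is balanced of index $d/2$, because $g_j$ permutes the non-zero vectors of $V$. By Proposition \ref{prop:crit}, the families $\cU(g_j\Gamma_i)$ are $2$-designs of size $(d^5-d^3)/2$, and they partition $\Cl_n$.

A union of $2$-designs, counted with multiplicity, is again a $2$-design. So every positive multiple of $(d^5-d^3)/2$ occurs as a size, and the multiples up to $|\Cl_n|$ occur without repetitions. Theorem \ref{thm:lower} excludes all other sizes.
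\end{proof}

\end{document}
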